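# Estimating functional derivatives: a consistency criterion, minimax rates and exact constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Müller and Yao proved that a single coordinate of the derivative of a regression functional can be estimated consistently, and asked for an explicit estimator that converges in norm. We construct one, under a condition on the design that is also necessary. For designs with independent, smoothly distributed scores, we find the minimax rate for every Hölder smoothness $s>1$. For Lipschitz gradients and subexponentially decaying eigenvalues, the minimax risk for $d$ directional derivatives, $1\le d\le\infty$, is asymptotic to $\sqrt{d/(d+1)}\,Lh_n$. Here $L$ is the Lipschitz constant and $h_n$ is the nearest-neighbour radius. For Gaussian designs, a data-driven estimator of the whole gradient comes arbitrarily close to this constant.

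## 1. The problem and previous results

Let $H$ be an infinite-dimensional separable real Hilbert space. We observe
$$Y_i=g(X_i)+\varepsilon_i,\qquad i=1,\dots,n.$$
The $X_i$ are i.i.d. with law $P$. The $\varepsilon_i$ are i.i.d. and independent of the $X_i$, with mean zero and variance $\sigma^2\in[0,\infty)$.

Fix $x\in H$ and a closed subspace $V\ne\{0\}$, with orthogonal projection $\Pi$. The target is $\Pi b$, where $b=\nabla g(x)$. Taking $\dim V=1$ gives a directional derivative, and $V=H$ gives the whole derivative.

**Derivatives.** Hall, Müller and Yao (2009, Theorem 3; henceforth HMY) estimate $\langle b,\psi_j\rangle$ consistently in probability, for a fixed covariance eigenfunction $\psi_j$. They assume fourth moments, distinct eigenvalues, a density condition and design-dependent bandwidth conditions. They give no rate, and they leave open the construction of an explicit norm-consistent estimator. Müller and Yao (2010) treat additive functionals.

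The strongest general result I know is that of Ferraty and Nagy (2022; Theorem 2 of the arXiv version). For local linear regression on $J$ basis functions, with $F(h)=\mathbb P(\|X-x\|\le h)$, they obtain
$$\|\hat b-b\|=O_P\Big(\frac{\|b_{>J}\|+h}{\lambda_J}+\frac{\lambda_J^{-1}+(J/\lambda_J)^{1/2}}{h\sqrt{nF(h)}}\Big).$$
Here $b_{>J}$ is the omitted part of $b$, and $\lambda_J$ is the least eigenvalue of a limiting local moment matrix, assumed positive. They give no lower bound. Moreover, the positivity assumption fails for the designs of Theorem 2 below, including Brownian motion (Remark 6).

**Values of $g$.** Pointwise risk bounds for $g(x)$ are given by HMY, Mas (2012), Chagny and Roche (2016), and Jirak et al. (2025). Integrated risk is studied by Adcock, Maier and Parhi (2025) and Liu (2026). Young (2026) finds exact pointwise constants in growing finite dimension. These results do not concern derivatives. To my knowledge, neither a minimax rate nor a minimax constant was known for derivatives in the present setting.

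## 2. New results

### 2.1. Arbitrary designs

Let $S$ be the support of $P$. With $\sup\emptyset=0$, define
$$\tau(u)=\lim_{h\downarrow0}\ \sup\Big\{\frac{|\langle u,y-x\rangle|}{\|y-x\|}:\ y\in S,\ 0<\|y-x\|<h\Big\},$$
and consider the condition
$$\|\Pi u\|\le M\tau(u)\quad\text{for all }u\in H.\tag{T$_M$}$$

**Theorem 1.**

(a) For each $M<\infty$ there is an explicit estimator $\hat b_n$, depending only on $x$, $V$, $M$ and the data, with the following property. If $P$ satisfies (T$_M$), then $\|\hat b_n-\Pi b\|\to0$ almost surely for every Borel $g$ that is Fréchet differentiable at $x$.

(b) If (T$_M$) fails for every $M$, no estimator of $\Pi b$ is consistent in probability for all such $g$. This holds even if $P$ is known and $\sigma=0$.

If $x$ is interior to $S$, then $\tau(u)=\|u\|$. So one estimator, with $V=H$ and $M=1$, works for every design of full support. This provides the explicit norm-consistent estimator that HMY ask for, although it is not a truncation of theirs. By (b), any design conditions that give the conclusion of their Theorem 3 imply (T$_M$) for $V=\operatorname{span}\psi_j$ and some $M$.

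### 2.2. Minimax rates and constants

Let $(\psi_j)$ be an orthonormal basis, and let $\theta_1\ge\theta_2\ge\dots>0$ be summable. Write $y_j=\langle y,\psi_j\rangle$ and $\|y\|_\kappa^2=\sum_j\theta_j^{-\kappa}y_j^2$.

**Assumption (D).** We have $X=\mathbb EX+\sum_j\theta_j^{1/2}\eta_j\psi_j$, where the $\eta_j$ are i.i.d. with mean zero, variance one and a positive smooth density $p$. Each derivative of $\log p$ grows at most polynomially. Also, $\mathbb E\|X-x\|_\kappa^2<\infty$ for some $\kappa>0$.

Gaussian, logistic and finite-variance Student scores are allowed. If $\sum_j\theta_j^{1-\kappa}<\infty$, the last condition holds at $x=\mathbb EX$ and at $P$-almost every $x$. Under (D), $P$ has full support and $F$ is continuous and strictly increasing. Define $h_n$ by
$$F(h_n)=1/n.$$

Let $s>1$, $\ell=\lceil s\rceil-1$ and $L,B,\beta>0$. Let $\mathcal G$ consist of the $\ell$ times Fréchet differentiable $g:H\to\mathbb R$ such that
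$$\|D^\ell g(y)-D^\ell g(z)\|\le L\|y-z\|^{s-\ell},\qquad \max_{0\le k\le\ell}\|D^kg(x)\|\le B,\qquad\|\nabla g(x)\|_\beta\le B .$$
Multilinear forms carry the operator norm. The exponent $\beta$ may be arbitrarily small. Some such condition is needed for $V=H$: under Gaussian noise, the functionals $\pm B\langle\psi_j,\cdot-x\rangle$ become indistinguishable as $j\to\infty$.

The minimax risk is
$$R_n(V)=\inf_{\hat b}\sup_{g\in\mathcal G}\mathbb E\|\hat b-\Pi\nabla g(x)\|.$$

**Theorem 2.** Assume (D), and let $d=\dim V\in\{1,2,\dots,\infty\}$.

(a) $R_n(V)=h_n^{s-1+o(1)}$.

(b) If $\log(1/\theta_j)=O(j)$, then $R_n(V)\asymp h_n^{s-1}$.

(c) If $\log(1/\theta_j)=o(j)$ and $s=2$, then
$$R_n(V)=(1+o(1))\sqrt{\frac d{d+1}}\;L\,h_n,$$
where the square root is read as $1$ when $d=\infty$.

The constant in (c) does not depend on $\sigma$, $B$ or $\beta$. The design enters only through $h_n$.

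**Examples.** We use standard small-ball estimates (see Li and Shao, 2001). Let $X$ be Gaussian with $\theta_j\asymp j^{-\gamma}$, $\gamma>1$, and let $x=\mathbb EX$. Then $-\log F(h)\asymp h^{-2/(\gamma-1)}$, so
$$R_n(V)\asymp(\log n)^{-(s-1)(\gamma-1)/2}.$$
For Brownian motion in $L^2[0,1]$ and $x=0$, we have $-\log F(h)\sim1/(8h^2)$. For $s=2$ this gives
$$R_n(\operatorname{span}\psi_j)\sim\frac{L}{4\sqrt{\log n}},\qquad R_n(H)\sim\frac{L}{\sqrt{8\log n}}.$$

### 2.3. A data-driven estimator

The estimators in the proof of Theorem 2 use $P$. The following one does not. It is a regularised local linear estimator, of the general type studied by Berlinet, Elamine and Mas (2011).

Fix $q>1$. Let $\hat h=\min_i\|X_i-x\|$, and let $w_i(\lambda)\propto\exp(-\lambda\|X_i-x\|^2/2)$ be weights summing to one. Put
$$\hat\lambda=\min\Big\{\lambda\in\{1,2,\dots\}:\sum_iw_i(\lambda)\|X_i-x\|^2\le q^2\hat h^2\Big\},\qquad\hat\rho=\exp\big\{-(\hat\lambda\hat h^2|\log\hat h|)^{1/2}\big\}.$$
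Let $(\hat a,\hat b)$ minimise
$$\sum_iw_i(\hat\lambda)\,(Y_i-a-\langle u,X_i-x\rangle)^2+\hat\rho\|u\|^2\quad\text{over }(a,u)\in\mathbb R\times H.$$

**Theorem 3.** Assume (D) with $p$ log-concave, $\log(1/\theta_j)=o(j)$, and $1<s\le2$. Let $c_p=1$ if $p$ is Gaussian and $c_p=\sqrt{12}$ otherwise. For all $\delta,A>0$,
$$\sup_{g\in\mathcal G}\mathbb P\big(\|\hat b-b\|>(c_pq^{s-1}+\delta)Lh_n^{s-1}\big)=O(h_n^A).$$

Thus $\hat b$ attains the minimax rate without knowing $P$, $s$, $L$, $B$, $\beta$ or $\sigma$. For Gaussian designs and $s=2$, its projection onto the ball of radius $B$ has maximal risk at most $(q+o(1))R_n(H)$.

**Scope.** The exact constant is proved only for $s=2$. For eigenvalues that decay faster than exponentially, only the exponent of $h_n$ is determined. Outside the setting of Theorem 3, our rate-optimal estimators use $P$.

In all proofs we translate so that $x=0$.

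## 3. Proof of Theorem 1

**The estimator.** We choose linear weights by convex programming, in the spirit of Donoho (1994). Let $V_1\subset V_2\subset\cdots$ be nonzero finite-dimensional subspaces of $V$ whose union is dense in $V$. Let $N_k$ be a finite $\frac12$-net of the unit sphere of $V_k$.

Call $w\in\mathbb R^n$ *admissible* for $k$ and $e\in N_k$ if $w_i=0$ whenever $\|X_i\|>1/k$, and
$$\sum_iw_i=0,\qquad\sum_i|w_i|\|X_i\|\le M+1,\qquad\Big\|\sum_iw_iX_i-e\Big\|\le\frac1k,\qquad\sum_iw_i^2\le\frac1{k^2|N_k|}.$$
These constraints define a compact convex set.

Let $n_k$ be the first sample size at which every $e\in N_k$ has an admissible vector. At that sample size, let $w^e$ be the admissible vector of least Euclidean norm, and put $\hat\gamma_e=\sum_iw_i^eY_i$. Let $b^{(k)}$ be the least-norm minimiser of
$$\max_{e\in N_k}|\langle u,e\rangle-\hat\gamma_e|\quad\text{over }u\in V_k.$$
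Set $\hat b_n=b^{(k)}$ for the largest $k\le n$ with $n_k\le n$, and $\hat b_n=0$ if there is no such $k$.

**Part (a).** We first show that every $n_k$ is finite almost surely. Condition (T$_M$) implies $0\in S$. Consider the closed convex hull of
$$\{\pm My/\|y\|:\ y\in S,\ 0<\|y\|<1/k\}.$$
For $e\in N_k$, its support function at any $u$ is at least $M\tau(u)\ge\|\Pi u\|\ge\langle u,e\rangle$. By Hahn–Banach, the hull contains $e$. Hence there are $y_1,\dots,y_m\in S$ with $\|y_l\|<1/k$, and reals $c_l$, such that
$$\sum_l|c_l|\|y_l\|\le M,\qquad\Big\|\sum_lc_ly_l-e\Big\|<\frac1{2k}.$$
Add $y_0=0$ and $c_0=-\sum_{l\ge1}c_l$.

Almost surely, every open set meeting $S$ contains infinitely many $X_i$. Spread each $c_l$ evenly over $N$ sample points within distance $\delta$ of $y_l$, using disjoint groups. For small $\delta$ and large $N$, the resulting vector is admissible. So $n_k<\infty$, and the index $k$ used by $\hat b_n$ tends to infinity.

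Next put
$$\omega_k=\sup_{0<\|y\|\le1/k}\frac{|g(y)-g(0)-\langle b,y\rangle|}{\|y\|},\qquad\zeta_k=\max_{e\in N_k}\Big|\sum_iw_i^e\varepsilon_i\Big|.$$
Differentiability gives $\omega_k\to0$. The weights depend only on the design, so $\mathbb E\zeta_k^2\le\sigma^2/k^2$, and $\zeta_k\to0$ almost surely. Admissibility gives
$$\max_{e\in N_k}|\hat\gamma_e-\langle b,e\rangle|\le\delta_k:=(M+1)\omega_k+\|b\|/k+\zeta_k.$$
Let $\Pi_k$ be the projection onto $V_k$. By the definition of $b^{(k)}$, we have $\max_e|\langle b^{(k)}-\Pi_kb,e\rangle|\le2\delta_k$. The net property then gives $\|b^{(k)}-\Pi_kb\|\le4\delta_k\to0$. Since $\Pi_kb\to\Pi b$, part (a) follows.

**Part (b).** Choose $u_k$ with $\|\Pi u_k\|=1$ and $\tau(u_k)<1/k$. Suppose that $\hat b_n$ is consistent for every $g$. We inductively choose radii $r_k\downarrow0$, each small enough that $|\langle u_k,y\rangle|\le\|y\|/k$ for all $y\in S$ with $\|y\|<r_k$.

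Given $r_1>\dots>r_k$, define
$$g_k(y)=\begin{cases}0,&\|y\|\ge r_1,\\ \langle u_l,y\rangle1_S(y),&r_{l+1}\le\|y\|<r_l,\ \ l<k,\\ \langle u_k,y\rangle,&\|y\|<r_k.\end{cases}$$
Then $\nabla g_k(0)=u_k$. So there is $m_k\ge k$ with $\mathbb P_{g_k}(\|\hat b_{m_k}\|>\frac12)\ge\frac34$. Choose $r_{k+1}<r_k/2$ so small that also $m_k\mathbb P(0<\|X\|<r_{k+1})\le\frac14$.

The pointwise limit $g=\lim_kg_k$ is Borel and satisfies $|g(y)|\le\|y\|/k$ for $\|y\|<r_k$. Hence $\nabla g(0)=0$. But $g=g_k$ on $S\setminus\{0<\|y\|<r_{k+1}\}$. Therefore $\mathbb P_g(\|\hat b_{m_k}\|>\frac12)\ge\frac12$ for every $k$, which contradicts consistency. ∎

## 4. Preliminaries under (D)

Constants and $o(\cdot)$ terms are uniform over $g\in\mathcal G$. We write $y_I$ for the projection of $y$ onto the coordinates in $I$, and use $y_{\le J}$ and $y_{>J}$ accordingly. A sequence is *negligible* if it is $O(h_n^A)$ for every $A$.

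Let $p_j$ be the density of $\langle X,\psi_j\rangle$. By (D), for each $k\ge1$ there are constants $C_k,m_k>0$ such that, for all $j$ and $t$,
$$|(\log p_j)^{(k)}(t)|\le C_k\{(1+|t|)/\theta_j\}^{m_k}.\tag{1}$$

Suppose that $Z$ has law proportional to $\phi(\|y\|)P(dy)$, with $\phi$ bounded and nonincreasing. Then, for every index set $I$ and every $m>0$,
$$\mathbb E\|Z_I\|^m\le\mathbb E\|X_I\|^m.\tag{2}$$
This is Chebyshev's association inequality, applied conditionally on the coordinates outside $I$.

Let $J=\#\{j:\theta_j\ge h_n^a\}$. Then
$$J=O(h_n^{-a}),\qquad\mathbb E\|X_{>J}\|^2=O(h_n^{a\kappa}),\qquad\|b_{>J}\|^2\le B^2h_n^{a\beta}.$$
Fix the constant $a$ so large that
$$(\mathbb E\|X_{>J}\|^2)^{\min(1,s-1)/2}+\|b_{>J}\|=o(h_n^s).\tag{3}$$

**Lemma 4.** There is $c>0$ such that, with $D(h)=\#\{j:\theta_j\ge h^c\}$,
$$F(qh)\ge\tfrac12q^{D(h)}F(h)\quad\text{for all small }h\text{ and all }1\le q\le h^{-1/2}.$$

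*Proof.* Write $D=D(h)$, so that $D=O(h^{-c})$. By (1), the logarithm of the joint density of the first $D$ coordinates oscillates by $O(h^{1/2-c-cm_1})$ on the ball of radius $h^{1/2}$. If $c$ is small, this is at most $\log2$ for small $h$. Multiplying these $D$ coordinates by $q$ maps the ball of radius $h$ in $H$ into the ball of radius $qh$. This map has Jacobian $q^D$ and reduces the density by a factor of at most two. ∎

Consequently, for any given $A$,
$$nF(qh_n)\ge h_n^{-A}\quad\text{for large }n\tag{4}$$
in each of the following cases.

1. $q=h_n^{-\delta}$ with $0<\delta\le\frac12$. Here we use only $D(h)\to\infty$.
2. $\log(1/\theta_j)=O(j)$ and $q$ is a large constant depending on $A$. Here $D(h)\ge c'\log(1/h)$.
3. $\log(1/\theta_j)=o(j)$ and $q>1$ is any constant. Here $D(h)/\log(1/h)\to\infty$.

In case 3 we also have, for all $q>1$ and $A>0$,
$$F(h/q)/F(h)=O(h^A)\quad\text{as }h\downarrow0.\tag{5}$$

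So a small enlargement of the bandwidth absorbs any power of $1/h_n$ in the variance. We use this to estimate local averages of derivatives without bias. The device is integration by parts, as in average derivative estimation (Härdle and Stoker, 1989).

**Lemma 5.** Let $h_n\le h\le1$ and $K(y)=(1-\|y\|^2/h^2)_+^{2\ell}$. Let $Z$ have law $K\,dP/\mathbb EK(X)$. Fix $J_0$, and let $v\in\operatorname{span}(\psi_1,\dots,\psi_{J_0})$ with $\|v\|\le1$. Let $\mu,\nu\in\mathbb N_0^J$ be multi-indices of order at most $\ell$. For large $n$, the quantity
$$\mathbb E[(Z+v)^\mu\,\partial^\nu g(Z+v)]\tag{6}$$
has an unbiased estimator with variance at most $Ch_n^{-A_0}/(n\mathbb EK(X))$. The constants $C$ and $A_0$ do not depend on $h,v,\mu,\nu$, and $A_0$ does not depend on $J_0$.

*Proof.* Take $n$ so large that $J\ge J_0$, and put $\bar p(y)=\prod_{j\le J}p_j(y_j)$. Integrating by parts in the first $J$ coordinates shows that (6) equals $\mathbb E[g(X)W(X)]/\mathbb EK(X)$, where
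$$W(y)=(-1)^{|\nu|}\,\frac{\partial^\nu\{y^\mu K(y-v)\bar p(y-v)\}}{\bar p(y)}.$$
There are no boundary terms, because $K$ is $C^\ell$ with bounded support. The estimator is $\sum_iY_iW(X_i)/(n\mathbb EK(X))$.

The partial derivatives of $K$ of order at most $\ell$ are bounded by $Ch^{-\ell}K^{1/2}$. Together with (1) and $\theta_J\ge h_n^a$, this gives
$$|W(y)|\le Ch_n^{-A_0/2}K(y-v)^{1/2}\,\frac{\bar p(y-v)}{\bar p(y)}.$$
On the support of $W$ we have $\|y\|\le2$. There $g$ is uniformly bounded. The last ratio is bounded there too, since it involves only $J_0$ coordinates. Hence
$$\mathbb E[Y^2W(X)^2]\le Ch_n^{-A_0}\,\mathbb E\Big[K(X-v)\frac{\bar p(X-v)}{\bar p(X)}\Big]=Ch_n^{-A_0}\,\mathbb EK(X).\qquad∎$$

Now take $h=(1+\delta)qh_n$, with $\delta>0$ fixed and $q$ as in one of cases 1–3. Then $\mathbb EK(X)\ge c_\delta F(qh_n)$ for some $c_\delta>0$. Taking $A$ large in (4), we obtain:

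> **(★)** Any linear combination of $O(J^\ell)$ quantities of the form (6), with scalar or $H$-valued coefficients of size $O(1/h_n)$, can be estimated with expected error $o(h_n^s)$.

**Remark 6.** For a basis $(\phi_j)$, the matrix of Ferraty and Nagy has diagonal entries equal to the derivative at $t=0$ of $\mathbb E[\langle\phi_j,X\rangle^2\mid\|X\|^2=t]$. Under (D), for fixed $m$, the density of the first $m$ coordinates is constant up to a factor $1+o(1)$ on a shrinking ball. By symmetry, each of these coordinates contributes at most a fraction $(1+o(1))/m$ of $\mathbb E[\|X\|^2;\|X\|\le h]$. Since $m$ is arbitrary, approximating any $\phi\in H$ by finite sums gives
$$\mathbb E[\langle\phi,X\rangle^2;\|X\|\le h]=o\big(\mathbb E[\|X\|^2;\|X\|\le h]\big).$$
So the diagonal entries vanish whenever they exist, and $\lambda_J=0$.

## 5. Proof of Theorem 2(a) and (b)

**Upper bound.** We use a Sobolev-type averaged Taylor polynomial:
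$$\Lambda g=\mathbb E\sum_{k=0}^{\ell-1}\frac1{k!}(D^k\nabla g)(Z)[-Z_{\le J},\dots,-Z_{\le J}].$$
Since $\|Z\|\le h$ and $Z-Z_{\le J}=Z_{>J}$, Taylor's theorem gives
$$\|\Lambda g-\mathbb E\nabla g(Z_{>J})\|\le Lh^{s-1}.$$
On the unit ball, $\|\nabla g(y)-b\|\le C\|y\|^{\min(1,s-1)}$. By (2), (3) and Jensen's inequality,
$$\|(\Lambda g)_{\le J}-b\|\le Lh^{s-1}+o(h_n^s).\tag{7}$$

The vector $(\Lambda g)_{\le J}$ is covered by (★), with $v=0$. Call its estimator $\tilde b$. Using $\Pi\tilde b$, we get
$$R_n(V)\le Lh^{s-1}+o(h_n^s).$$
Case 1, with $\delta$ arbitrarily small, gives the upper bound in (a). Case 2 gives the upper bound in (b). Case 3 gives
$$R_n(V)\le(1+o(1))Lh_n^{s-1}\quad\text{if }\log(1/\theta_j)=o(j).\tag{8}$$

**Lower bound.** We use an odd version of the bump in HMY's Theorem 2. Choose $j$ with $\Pi\psi_j\ne0$. Choose a smooth function $\chi$ with $\chi(0)=1$ that vanishes on $[1,\infty)$. Every derivative of $f(y)=y_j\chi(\|y\|^2)$ is bounded. So, for a small constant $c>0$ and large $n$, the functions
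$$g_\pm(y)=\pm ch_n^sf(y/h_n)$$
belong to $\mathcal G$. Their gradients at zero are $\pm ch_n^{s-1}\psi_j$.

With probability $(1-1/n)^n\ge\frac14$, no $X_i$ lies in the ball of radius $h_n$. On that event the two functions produce the same data. Hence $R_n(V)\ge\frac c4\|\Pi\psi_j\|h_n^{s-1}$. ∎

## 6. Proof of Theorem 2(c)

We use two known theorems.

**Extension theorem** (Wells, 1973; Le Gruyer, 2009; see also Azagra, Le Gruyer and Mudarra, 2018). Let $\Omega\subset H$ be any set, and let $f:\Omega\to\mathbb R$ and $G:\Omega\to H$. There is a function $g:H\to\mathbb R$ with $L$-Lipschitz gradient such that $g=f$ and $\nabla g=G$ on $\Omega$ if and only if, for all $y,z\in\Omega$,
$$\Big|f(y)-f(z)-\tfrac12\langle G(y)+G(z),y-z\rangle\Big|\le\frac L4\|y-z\|^2-\frac1{4L}\|G(y)-G(z)\|^2.\tag{9}$$

**Jung's theorem** (Jung, 1901). A set of diameter $\Delta$ in $\mathbb R^d$ lies in a closed ball of radius $\Delta\sqrt{d/(2(d+1))}$.

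It suffices to treat finite $d$. Indeed, for $d=\infty$ the upper bound is (8), and the lower bound follows from $R_n(V)\ge R_n(V')$ for finite-dimensional $V'\subset V$. Fix a small $\delta>0$.

### 6.1. Lower bound

We construct $d+1$ functions that agree on the whole sample with high probability, and whose gradients at zero are orthogonal.

Let $v_0,\dots,v_d\in V$ be the vertices of a regular simplex centred at zero, with $\|v_k\|^2=d/(d+1)$. If $e_*\perp V$ is a unit vector, the vectors $v_k+e_*/\sqrt{d+1}$ are orthonormal. Truncating them and applying Gram–Schmidt gives $J_0$ and orthonormal vectors
$$e_0,\dots,e_d\in\operatorname{span}(\psi_1,\dots,\psi_{J_0})\quad\text{with}\quad\|\Pi e_k-v_k\|\le\delta.$$

Let $r=(1-2\delta)h_n$ and $\Omega=\{y:\|y_{>J_0}\|\ge r\}$. By independence,
$$\mathbb P(X\notin\Omega)\,\mathbb P(\|X_{\le J_0}\|\le\delta h_n)\le F((1-\delta)h_n).$$
The second factor is at least $ch_n^{J_0}$. By (5), $nF((1-\delta)h_n)$ is negligible. So, with probability $1-o(1)$, every $X_i$ lies in $\Omega$.

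Write $u_l=\langle y,e_l\rangle$ and define
$$f(y)=\frac L2\sum_{l=0}^du_l|u_l|,\qquad\text{so that}\qquad\nabla f(y)=L\sum_{l=0}^d|u_l|e_l.$$
This gradient is $L$-Lipschitz. For each $k$, prescribe the value and gradient to be $(f,\nabla f)$ on $\Omega$, and $(0,Lre_k)$ at the point $0$.

Condition (9) holds for pairs in $\Omega$, because $f$ itself is an extension. Now take $y\in\Omega$ and $z=0$. Since $f(y)=\frac12\langle\nabla f(y),y\rangle$, the left side of (9) equals $\frac12Lr|u_k|$. The right side equals
$$\frac L4\Big(\|y\|^2-\sum_lu_l^2-r^2\Big)+\frac12Lr|u_k|.$$
The bracket is at least $\|y_{>J_0}\|^2-r^2\ge0$, so (9) holds.

We obtain $g_0,\dots,g_d$ with $L$-Lipschitz gradients, all equal on $\Omega$, with $g_k(0)=0$ and $\nabla g_k(0)=Lre_k$. They belong to $\mathcal G$ for large $n$.

Since $\sum_kv_k=0$, every $u\in H$ satisfies
$$\frac1{d+1}\sum_k\|v_k-u\|\ge\frac1{d+1}\sum_k\Big\langle v_k-u,\frac{v_k}{\|v_k\|}\Big\rangle=\sqrt{\frac d{d+1}}.$$
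Average the risk over $g_0,\dots,g_d$, restricted to the event that all $X_i\in\Omega$. This gives
$$R_n(V)\ge(1-o(1))\Big(\sqrt{\tfrac d{d+1}}-\delta\Big)(1-2\delta)Lh_n.$$
Now let $\delta\downarrow0$.

### 6.2. Upper bound

Let $h=(1+\delta)^2h_n$, so that (★) holds by case 3. Let $Z$ be as in Lemma 5.

**One direction.** Let $e$ be a fixed unit vector with finitely many nonzero coordinates. Put $t=h/\sqrt2$ and $Z_\pm=Z\pm te$, and define
$$\Lambda_eg=\sum_\pm\mathbb E\Big[\pm\frac1{2t}\Big(g(Z_\pm)-\frac12\langle\nabla g(Z_\pm),Z_\pm\rangle\Big)+\frac14\langle\nabla g(Z_\pm),e\rangle\Big].$$
This functional vanishes on constants and sends $\langle b,\cdot\rangle$ to $\langle b,e\rangle$.

Let $R=g-g(0)-\langle b,\cdot\rangle$ and $\Delta_\pm=\|\nabla R(Z_\pm)\|$. Applying (9) to $R$ at the points $Z_\pm$ and $0$ gives
$$|\Lambda_eg-\langle b,e\rangle|=|\Lambda_eR|\le\sum_\pm\mathbb E\Big[\frac L{8t}\|Z_\pm\|^2-\frac{\Delta_\pm^2}{8Lt}+\frac{\Delta_\pm}4\Big].$$
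For every real $\Delta$ we have $\Delta/4-\Delta^2/(8Lt)\le Lt/8$. Also $\|Z_+\|^2+\|Z_-\|^2\le2(h^2+t^2)$. Therefore
$$|\Lambda_eg-\langle b,e\rangle|\le\frac{L(h^2+t^2)}{4t}+\frac{Lt}4=\frac{Lh}{\sqrt2}.\tag{10}$$

Replace $\langle\nabla g(Z_\pm),Z_\pm\rangle$ by $\langle\nabla g(Z_\pm),(Z_\pm)_{\le J}\rangle$. By (2) and (3), this changes $\Lambda_eg$ by $O(\mathbb E\|Z_{>J}\|/t)=o(h_n)$. The modified functional is covered by (★), with $v=\pm te$. Call its estimator $\hat\Lambda_e$.

**Combining directions.** We finish with Jung's theorem, which Filmus, Moran and Nesterova (2026) also use for reconstruction from linear queries.

Let $N$ be a finite $\delta$-net of the unit sphere of $V$. For each $e\in N$, choose a unit vector $e'$ with finitely many nonzero coordinates and $\|e-e'\|\le\delta$. With $\tilde b$ from Section 5, put
$$\hat\gamma_e=\hat\Lambda_{e'}+\langle\tilde b,e-e'\rangle.$$
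The stochastic errors in (★) have mean $o(h_n^2)$. So (7), (10) and Markov's inequality show that, outside an event of probability $o(h_n)$,
$$\max_{e\in N}|\hat\gamma_e-\langle b,e\rangle|\le\xi:=\frac{Lh}{\sqrt2}+2\delta Lh.$$
When this holds, $\Pi b$ belongs to the convex set
$$\mathcal C=\Big\{u\in V:\ \|u\|\le B,\ \max_{e\in N}|\langle u,e\rangle-\hat\gamma_e|\le\xi\Big\}.$$
By the net property, $\mathcal C$ has diameter at most $2\xi/(1-\delta)$.

Output the centre of the smallest ball containing $\mathcal C$, or zero if $\mathcal C$ is empty. The error is always at most $2B$. By Jung's theorem,
$$R_n(V)\le\frac{2\xi}{1-\delta}\sqrt{\frac d{2(d+1)}}+o(h_n).$$
Letting $\delta\downarrow0$ completes the proof. ∎

## 7. Proof of Theorem 3

We use two standard facts.

- Suppose $Z$ has independent coordinates with densities $e^{-U_j}$, where $U_j''\ge\lambda$. Then every $1$-Lipschitz $f$ satisfies $\operatorname{Var}f(Z)\le1/\lambda$ and $\mathbb P(f(Z)\le\mathbb Ef(Z)-t)\le e^{-\lambda t^2/2}$ for $t>0$ (see Bakry, Gentil and Ledoux, 2014). For $f=\|\cdot\|$, the infinite-dimensional statement follows by taking limits of projections.
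- A log-concave variable $T$ on $\mathbb R$ satisfies $\operatorname{Var}f(T)\le12\operatorname{Var}(T)\,\mathbb Ef'(T)^2$ (Bobkov, 1999). If $T$ is Gaussian, $12$ can be replaced by $1$.

**Step 1: the tilted design.** Let $Q_\lambda(dy)\propto e^{-\lambda\|y\|^2/2}P(dy)$, let $Z\sim Q_\lambda$, and put $r(\lambda)^2=\mathbb E\|Z\|^2$. The coordinates of $Z$ are independent and both facts apply. The coordinates are Gaussian if $p$ is.

By Chebyshev's association inequality, $r(\lambda)$ is nonincreasing and $\pi(\lambda):=Q_\lambda(\|y\|\le h_n)$ is nondecreasing. Since $0\in S$, we have $r(\lambda)\to0$ as $\lambda\to\infty$.

With $r=r(\lambda)$, Markov's inequality gives
$$\tfrac34\le Q_\lambda(\|y\|\le2r)\le e^{8\lambda r^2}F(2r)/F(4r).$$
Hence, by (5),
$$\lambda r(\lambda)^2/\log(1/r(\lambda))\to\infty\quad\text{as }\lambda\to\infty.\tag{11}$$
Since $\operatorname{Var}\|Z\|\le1/\lambda$, it follows that $\|Z\|/r(\lambda)\to1$ in $L^2$. Also $r(\lambda+1)^2\ge\mathbb E[\|Z\|^2e^{-\|Z\|^2/2}]$, so $r(\lambda+1)/r(\lambda)\to1$.

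Fix $q_0\in(1,q)$. Let $\lambda_n$ be the least positive integer with $r(\lambda_n)\le q_0h_n$, and put $t_n=\lambda_nh_n^2$. Then $r(\lambda_n)\sim q_0h_n$, and (11) gives $t_n/\log(1/h_n)\to\infty$. By concentration, there is $c>0$ such that, for large $n$,
$$\pi(\lambda)\le\pi(\lambda_n)\le e^{-4ct_n}\quad\text{for all }\lambda\le\lambda_n.\tag{12}$$

**Step 2: weighted moments.** We use a truncation argument from importance sampling (Chatterjee and Diaconis, 2018). Let
$$\Phi=(1,\ \|X\|^2,\ X,\ X\otimes X,\ Y,\ YX),$$
viewed in a Hilbert direct sum with the Hilbert–Schmidt norm on $X\otimes X$. Write $\mathbb E_\lambda$ for expectation when $X\sim Q_\lambda$. Log-concavity gives $X$ finite moments of all orders, and $|g(y)|\le C(1+\|y\|^2)$. So (2) gives $\mathbb E_\lambda\|\Phi\|^2\le C$.

The density $W=dQ_\lambda/dP$ decreases with $\|y\|$, and $F(h_n)=1/n$. Therefore
$$W(y)\le n\pi(\lambda)\quad\text{whenever }\|y\|>h_n.$$
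Use a variance bound on $\{\|y\|>h_n\}$, and the triangle and Cauchy–Schwarz inequalities on its complement. This gives
$$\mathbb E\Big\|\frac1n\sum_iW(X_i)\Phi_i-\mathbb E_\lambda\Phi\Big\|\le3\sqrt{\pi(\lambda)\,\mathbb E_\lambda\|\Phi\|^2}.$$

Now apply (12), Markov's inequality and a union bound, noting that $\lambda_ne^{-ct_n}$ is negligible. Dividing by the first component of the average normalises the weights. We conclude that, outside an event of negligible probability,
$$\max_{\lambda\in\{1,\dots,\lambda_n\}}\Big\|\sum_iw_i(\lambda)\Phi_i-\mathbb E_\lambda\Phi\Big\|\le Ce^{-ct_n}.\tag{13}$$

**Step 3: the selected parameters.** Fix $\delta'>0$ with $q_0(1+\delta')<q$. For every $u>0$,
$$\mathbb P(\hat h\le u)\le nF(u),\qquad\mathbb P(\hat h>u)\le e^{-nF(u)}.$$
By (4) and (5), we have $(1+\delta')^{-1}\le\hat h/h_n\le1+\delta'$ outside an event of negligible probability. From now on, assume that this and (13) hold and that $n$ is large. All estimates below are uniform on this event.

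The integer $\lambda_n$ satisfies the inequality defining $\hat\lambda$, so $\hat\lambda\le\lambda_n$. Applying (13) at $\hat\lambda$ gives
$$h_n\le r(\lambda_n)\le r(\hat\lambda)\le(1+2\delta')qh_n.\tag{14}$$
Put $\hat t=\hat\lambda h_n^2$. Then $\hat t\le t_n$, and $\hat t/\log(1/h_n)\to\infty$ by (11) and (14). Moreover $\log(1/\hat\rho)\asymp\{\hat t\log(1/h_n)\}^{1/2}$. Consequently
$$\hat\lambda\hat\rho\ \text{ is negligible},\qquad\log(1/\hat\rho)=o(t_n).\tag{15}$$

For the rest of the proof, expectations refer to $Z\sim Q_{\hat\lambda}$, with $\hat\lambda$ and $\hat\rho$ held fixed. Let $\Sigma$ be the covariance operator of $Z$, and put
$$b_*=(\Sigma+\hat\rho)^{-1}\operatorname{Cov}(Z,g(Z)).$$
The estimator $\hat b$ is the same expression with weighted empirical covariances. By (13) and the resolvent identity,
$$\|\hat b-b_*\|\le C\hat\rho^{-2}e^{-ct_n},$$
which is negligible by (15).

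**Step 4: a dimension-free bias bound.** The operator $\Sigma$ is diagonal, with entries $v_j=\operatorname{Var}Z_j$. With $R=g-g(0)-\langle b,\cdot\rangle$,
$$b_*-b=(\Sigma+\hat\rho)^{-1}\operatorname{Cov}(Z,R(Z))-\hat\rho(\Sigma+\hat\rho)^{-1}b.\tag{16}$$

Condition on all coordinates except the $j$th. Cauchy–Schwarz and the one-dimensional Poincaré inequality give
$$\operatorname{Cov}(Z_j,R(Z))^2\le c_p^2v_j^2\,\mathbb E(\partial_jR(Z))^2.$$
Divide by $v_j^2$ and sum over $j$. The first term of (16) then has norm at most
$$c_p\big(\mathbb E\|\nabla R(Z)\|^2\big)^{1/2}\le c_pL\,r(\hat\lambda)^{s-1},$$
by the Hölder condition and Jensen's inequality.

For the second term, the Cramér–Rao inequality together with (1) and (2) gives
$$1/v_j\le\hat\lambda-\mathbb E(\log p_j)''(Z_j)\le\hat\lambda+C\theta_j^{-m_2}.$$
Splitting the coordinates at $J$ and using (3) and (15), we get
$$\|\hat\rho(\Sigma+\hat\rho)^{-1}b\|\le B\hat\rho\,(\hat\lambda+Ch_n^{-am_2})+\|b_{>J}\|=o(h_n^s).$$

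Combining these bounds with (14),
$$\|\hat b-b\|\le c_pL\{(1+2\delta')qh_n\}^{s-1}+o(h_n^s)$$
outside an event of negligible probability. Taking $\delta'$ small proves the theorem. ∎
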